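\documentclass[reqno]{amsart}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amsthm,amsfonts,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}

\title[The end of the stationary branch for a circular MEMS]
{The stationary branch of a circular MEMS with free boundary ends in a cone, not in touchdown}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The stationary free boundary problem for a circular, electrostatically actuated membrane is studied in three dimensions, with the full electrostatic potential and with either the mean curvature operator or its linearization. For every aspect ratio, a branch of axisymmetric steady states is continued from the flat membrane until the curvature at the center blows up. Reduced models predict that this branch touches down, develops a vertical tangent, or returns to zero voltage. None of these happens. The branch ends at a positive voltage and a positive distance from the ground plate, in a state with a conical tip. For a small aspect ratio $\ve$, the remaining gap is of exact order $\ve^2$ relative to the initial one, and the number of steady states at a suitable voltage tends to infinity as $\ve\to0$. The main tool is a pointwise comparison of the electrostatic force with the force on a charged paraboloid.
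\end{abstract}

\keywords{MEMS, free boundary problem, global bifurcation, mean curvature, touchdown, conical singularity}
\subjclass[2020]{35R35, 35B32, 35B50, 35J93, 74M05, 78A30}

\maketitle

\section{Introduction}\label{s1}

The basic actuator in microelectromechanical systems (MEMS) is a conducting membrane stretched above a rigid grounded plate. A voltage between the two pulls the membrane towards the plate, and the deformation in turn strengthens the field. Equilibrium is therefore possible only up to a critical voltage, which is known as the \emph{pull-in} instability. Contact between membrane and plate is called \emph{touchdown}. Since the electrostatic potential is harmonic in a region bounded by the membrane, the equilibria solve a free boundary problem, see the survey \cite{LWsurvey}.

\medskip

Starting from the flat membrane, one may follow the equilibria beyond pull-in and ask where their branch ends. For a circular membrane this has been worked out in three reduced models, each of which replaces the field by an explicit expression. Their answers disagree: the branch ends in touchdown, or it stops at a profile with a vertical tangent, or it returns to zero voltage. The reductions presuppose small slopes and thus cannot decide the matter. Computations for conducting liquids suggest a fourth possibility, a conical tip. To our knowledge, the question has remained open for the free boundary problem.

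In this paper we show that the fourth possibility occurs, for every aspect ratio. We eliminate the potential as Lauren\c{c}ot and Walker \cite{LWII} do for quasilinear MEMS models. They solve the electrostatic problem for a given deflection, freeze the coefficients of the elastic operator at that deflection, and so obtain one nonlocal fixed point equation for the membrane. In \cite{LWII} this yields steady states for small voltages. Our fixed point map also has a frozen coefficient, and it preserves a cone of profiles, which makes our argument global. The model and earlier work are described in Section~\ref{s2}, the results are stated in Section~\ref{s3}, and the remaining sections contain the proofs.

\section{Derivation of the Model}\label{s2}

\subsection{The Model}

We consider a capacitor made of two parallel planes at distance $H$. The lower one is grounded and the upper one is held at potential $V$. The upper plane has a circular aperture of radius $L$, spanned by a conducting membrane with tension $T$. Lengths are measured in units of $L$ and the potential in units of $V$. The parameters are then
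$$
\ve:=\frac HL\ ,\qquad \lambda:=\frac{\epsilon_0V^2}{2TL}\ ,
$$
where $\epsilon_0$ is the vacuum permittivity.

Let $D$ be the unit disc in $\R^2$. We denote by $h(x)>0$ the height of the upper electrode above $x\in\R^2$, so that
\begin{equation}\label{bc}
h=\ve\quad\text{in }\ \R^2\setminus D\ .
\end{equation}
The potential $\psi=\psi_h$ is the unique bounded solution to
\begin{equation}\label{psi}
\Delta\psi=0\ \text{ in }\ \Omega(h):=\{(x,z)\,;\,0<z<h(x)\}\ ,\qquad \psi(x,0)=0\ ,\quad \psi(x,h(x))=1\ .
\end{equation}
Balancing tension and electrostatic pressure gives
\begin{equation}\label{h}
\mathrm{div}\left(\frac{\nabla h}{\sqrt{1+\mu|\nabla h|^2}}\right)=\lambda\,|\nabla\psi_h(x,h(x))|^2\ ,\qquad x\in D\ .
\end{equation}
The choice $\mu=1$ is the Young--Laplace law, and $\mu=0$ is the linearized membrane. We treat all $\mu\in[0,1]$ at once. Radial functions are identified with their profiles in $r=|x|$. A \emph{regular steady state} is a solution $(\lambda,h)$ to \eqref{bc}-\eqref{h} with $\lambda\ge0$ and with $h\in C^{1,1}(\overline D)\cap C^\infty(D)$ positive and radial.

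In the variables $u=h/\ve-1$ and $\Lambda=\lambda/\ve^3$, these are the stationary membrane equations of \cite{LWsurvey}, with one difference. There, the gap is cut off at $|x|=1$ and a linear potential is imposed on the lateral boundary. Here no such condition is imposed, so that fringing fields are included.

\subsection{Small Aspect Ratio Models}\label{s22}

Putting $U=h/\ve$ and letting formally $\ve\to0$ leads to
\begin{equation}\label{red}
(rU')'=\frac{\Lambda r}{U^2}\quad\text{in }\ (0,1)\ ,\qquad \lim_{r\to0}rU'(r)=0\ ,\qquad U(1)=1\ .
\end{equation}
For each $s\in(0,1)$ there is exactly one solution $(\Lambda^s,U^s)$ with $U^s(0)=s$. As $s\to0$, these solutions converge to the touchdown state
$$
(\Lambda^0,U^0):=\big(4/9,\ r^{2/3}\big)\ ,
$$
and $\Lambda^s-4/9$ changes sign infinitely often, see \cite{P02,EGG}.

This picture is sensitive to corrections. If the fringing field correction of \cite{PD05} is added, there are at least two solutions for every voltage below pull-in \cite{WY10}, and asymptotic analysis shows the branch returning to $\Lambda=0$ \cite{LiW11}. If instead the mean curvature operator is retained, numerical and asymptotic results show the branch stopping at a profile with a vertical tangent \cite{BP11,BL13}.

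\subsection{The Free Boundary Problem and Taylor's Cone}\label{s23}

Steady states of the free boundary problem were constructed for small voltages, for strips in \cite{LW13,ELW14,ELW15,LWII} and for three-dimensional devices with bending stiffness in \cite{LW3d,Nik}. Local branches of electrified soap film bridges are obtained in \cite{Schmitz}. It is observed in \cite{ELW14} that a second branch at small voltages would have to degenerate, through touchdown or through blowup of a norm.

Conical tips go back to Taylor \cite{Taylor}. For $p>0$, the cone $\Gamma_p:=\{z<p|x|\}$ carries a positive harmonic function $\Phi_p$ which vanishes on $\partial\Gamma_p$ and is homogeneous of degree $\nu(p)\in(0,1)$. The function $\nu$ is continuous and strictly decreasing. The two sides of \eqref{h} scale alike on $\partial\Gamma_p$ exactly when $\nu(p)=1/2$. This defines \emph{Taylor's slope} $m_T\approx0.86$, which corresponds to a half-angle of about $49.3^\circ$.

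Taylor's exact solution requires a counter-electrode shaped like a level set of $\Phi_{m_T}$. For plane electrodes, computations indicate that families of equilibrium drops become conical \cite{BS90,WB92}, and recent experiments with soap bubbles are reported in \cite{KJ26}. For the mathematical state of the subject we refer to \cite{GR17}, and to \cite{GVW16} for singularities in a related problem without surface tension.

\section{Main Results}\label{s3}

From now on, $c$, $c_0$, $\delta$, $C$, and $C_1$ denote positive absolute constants, unless a dependence is indicated. The values of $c$ and $C$ may change from line to line. The natural parameter of the branch turns out to be the curvature $h''(0)$ at the center.

\begin{thm}[{\bf Global Branch without Touchdown}]\label{T1}
Let $\ve>0$ and $\mu\in[0,1]$. There is a connected set $\mathcal C\subset[0,\infty)\times C^1(\overline D)$ of regular steady states which contains the flat state $(0,\ve)$ and has the following properties:
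\begin{itemize}
\item[(i)] The curvature $h''(0)$ takes every value in $[0,\infty)$ on $\mathcal C$.
\item[(ii)] For each $(\lambda,h)\in\mathcal C$, the function $h'(r)/r$ is non-increasing and
$$
0\le h'\le2\ ,\qquad \lambda\le\tfrac43\,\ve^3\ ,\qquad h\ge c_0\min\{1,\ve^3\}\ .
$$
\end{itemize}
\end{thm}

A \emph{terminal state} is the limit $(\lambda_*,h_*)$ in $\R\times C(\overline D)$ of a sequence $(\lambda_n,h_n)\in\mathcal C$ with $h_n''(0)\to\infty$. By Theorem~\ref{T1}, such sequences exist, and each of them has a convergent subsequence.

\begin{thm}[{\bf End of the Branch}]\label{T2}
Every terminal state $(\lambda_*,h_*)$ has the following properties:
\begin{itemize}
\item[(i)] It satisfies $\lambda_*>0$ and $h_*\ge c_0\min\{1,\ve^3\}$. The function $h_*$ is smooth in $D\setminus\{0\}$. It solves \eqref{bc}-\eqref{h} classically there and in the sense of distributions in $D$.
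\item[(ii)] The membrane has a conical tip at which the field is singular. More precisely, for $0<r\le\frac1{20}\min\{1,h_*(0)\}$,
$$
\delta\le h_*'(r)\le2\ ,\qquad \frac{c}{\lambda_*r}\le|\nabla\psi_{h_*}(r,h_*(r))|^2\le\frac4{\lambda_*r}\ .
$$
\item[(iii)] The opening of the tip satisfies
$$
\liminf_{r\to0}\frac{h_*(r)-h_*(0)}r\ \le\ m_T\ \le\ \limsup_{r\to0}\frac{h_*(r)-h_*(0)}r\ .
$$
In particular, if the tip has a unique tangent cone, then this cone is Taylor's.
\end{itemize}
\end{thm}

Thus none of the three scenarios of Section~\ref{s22} takes place. The next result shows in which sense \eqref{red} is nevertheless a good approximation.

\begin{thm}[{\bf Small Aspect Ratio}]\label{T3}
Let $\mu\in[0,1]$. For each $\ve\in(0,1]$, let $\mathcal C$ be as in Theorem~\ref{T1} and let $(\lambda_*,h_*)$ be any terminal state.
\begin{itemize}
\item[(i)] The relative gap satisfies $c_0\,\ve^2\le h_*(0)/\ve\le C\ve^2$.
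\item[(ii)] As $\ve\to0$, one has $\lambda_*/\ve^3\to4/9$ and $h_*/\ve\to r^{2/3}$ uniformly on $[0,1]$.
\item[(iii)] For each $N\ge1$ there is $\ve_N>0$ such that, if $\ve<\ve_N$, then $\mathcal C$ contains at least $N$ steady states with $\lambda=4\ve^3/9$.
\end{itemize}
\end{thm}

\begin{rem}\label{R1}
We do not prove that the two limits in Theorem~\ref{T2}(iii) coincide, nor that the terminal state is unique. The a priori estimates below apply to every regular steady state with $h'\ge0$ and $h'(r)/r$ non-increasing, whether or not it lies on $\mathcal C$. We make no claim about other steady states.
\end{rem}

The strategy of bounding the slope along a global branch and passing to a singular limit is borrowed from the theory of Stokes waves. In that setting Theorem~\ref{T2} corresponds to \cite{To78}, the convergence of the angle having been proved later in \cite{AFT82}. The slope bound rests on Proposition~\ref{P1} below. That inequality appears to be new, and its proof is in the tradition of $P$-functions \cite{Sperb}.

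\section{The Electrostatic Potential}\label{s4}

In this section the height $h$ is given and need not solve \eqref{h}. We use two standard facts about \eqref{psi}.

\begin{itemize}
\item[(E1)] Suppose that $h$ is bounded in $C^{1,1/2}$ and bounded away from zero on an open set $O\subset\R^2$. Then $\nabla\psi_h$ is bounded in $C^{1/2}$ up to the graph of $h$, above each compact subset of $O$. See \cite[Corollary~8.36]{GT}.
\item[(E2)] Suppose that $h_n>0$ are uniformly bounded, uniformly Lipschitz continuous, and converge locally uniformly to $h>0$. Then $\psi_{h_n}\to\psi_h$ with all derivatives, locally uniformly in $\Omega(h)\cup\{z=0\}$. If (E1) applies uniformly in $n$, then the traces of $\nabla\psi_{h_n}$ on the graphs converge locally uniformly in $O$.
\end{itemize}
Property (E2) follows from interior estimates, the uniform exterior cone condition, and uniqueness for \eqref{psi}.

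We introduce the closed convex cone
$$
\K:=\big\{m\in C^{1/2}([0,1])\,;\ m(0)=0\,,\ m\ge0\,,\ m(r)/r\ \text{ is non-increasing}\big\}\ .
$$
A radial function $h$ is \emph{admissible} if $h(0)>0$, $m:=h'|_{[0,1]}\in\K$, and $h=h(1)$ for $r\ge1$. Such a function belongs to $C^{1,1/2}(\overline D)$, and $\psi=\psi_h(r,z)$ is axisymmetric. Harmonicity of $\psi$ means that $a:=-\partial_r\psi$ and $b:=\partial_z\psi$ satisfy
\begin{equation}\label{ab}
\partial_za=-\partial_rb\ ,\qquad \partial_ra+\frac ar=\partial_zb\ .
\end{equation}
We define
$$
G(r,z):=\int_0^r\xi\,b(\xi,0)^2\,\rd\xi+2r\int_0^z(ab)(r,\zeta)\,\rd\zeta\ .
$$
Since $a(r,0)=0$, it follows from \eqref{ab} that
\begin{equation}\label{G}
\partial_rG=r(b^2-a^2)\ ,\qquad \partial_zG=2rab\ ,\qquad G(0,z)=0\ .
\end{equation}
Thus $G$ is the stream function of the vertical flux of the Maxwell stress. Up to a constant factor, it is also the second potential in Weyl's static axisymmetric metrics \cite{Weyl}.

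On the membrane we have $a=mb$. For $0<r<1$ we set $\sigma(r):=|\nabla\psi(r,h(r))|$ and obtain from \eqref{G}
\begin{equation}\label{F}
F(r):=G(r,h(r))=\int_0^r\xi\,\sigma(\xi)^2\,\rd\xi\ ,\qquad Q(r):=\frac{rF'(r)}{F(r)}=\frac{r^2\sigma(r)^2}{F(r)}\ .
\end{equation}
Here $F>0$. Indeed, $\psi\le z/h(0)$ in the slab $0<z<h(0)$, so that
\begin{equation}\label{s0}
\sigma(0)\ge1/h(0)\ .
\end{equation}
Finally, we put
$$
\gamma(\vt):=-\frac{\log\cos\vt}{\sin^2\vt}\ ,\quad 0<|\vt|<\frac\pi2\ ,\qquad \gamma(0):=\frac12\ .
$$
This function is smooth and satisfies
\begin{equation}\label{gam}
\gamma'\sin\vt\cos\vt=1-2\gamma\cos^2\vt\ ,\qquad \gamma\ge\frac1{1+\cos^2\vt}\ge\frac12\ .
\end{equation}
The lower bound is the inequality $-\log(1-y)\ge2y/(2-y)$ for $y=\sin^2\vt$.

The class $\K$ consists of the profiles which nowhere bend upwards more than their tangent paraboloid. The following proposition converts this into an estimate for the field.

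\begin{prop}[{\bf Paraboloid Inequality}]\label{P1}
Let $h$ be admissible. Then $a\ge0$ and $b>0$ in $\Omega(h)$. Moreover, with $\vt:=\arctan(a/b)$,
\begin{equation}\label{P}
P:=G-r^2\,|\nabla\psi|^2\,\gamma(\vt)\ge0\quad\text{in }\ \Omega(h)\ .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to smooth $h$.} Choose smooth non-increasing functions $\kappa_n\ge0$ on $[0,\infty)$ which are constant near $0$, vanish for $r\ge1$, satisfy $\kappa_n\le m/r$, and converge to $m/r$ on $(0,1)$. Let $h_n(r):=h(0)+\int_0^r\xi\kappa_n(\xi)\,\rd\xi$. By (E2), the corresponding functions $a$, $b$, and $G$ converge in $\Omega(h)$. In the limit $b\ge0$, and hence $b>0$ by the strong maximum principle.

We may therefore assume that $h\in C^\infty(\R^2)$ and that $m=h'$ satisfies
\begin{equation}\label{conc}
m\ge0\ ,\qquad rm'\le m\qquad\text{on }\ (0,\infty)\ .
\end{equation}
Then $\psi$ is smooth up to the boundary. A Fourier sine expansion in $z$ shows that $\psi-z/h(1)$ and its derivatives decay exponentially as $r\to\infty$. Hopf's lemma gives $b>0$ on the boundary, and thus in $\overline{\Omega(h)}$. The maximum principle for $-\partial_{x_1}\psi$ in $\Omega(h)\cap\{x_1>0\}$ gives $a\ge0$.

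\smallskip
\emph{Step 2: Axis, ground plate, and infinity.} Clearly $P=0$ on the axis. Since $a\ge0$ vanishes at $z=0$, we have $\partial_rb=-\partial_za\le0$ there. Consequently,
$$
P(r,0)=\int_0^r\xi\,\big(b(\xi,0)^2-b(r,0)^2\big)\,\rd\xi\ge0\ .
$$
As $\partial_zP$ decays exponentially, also $\liminf_{r\to\infty}P\ge0$, uniformly in $z$.

\smallskip
\emph{Step 3: An elliptic inequality.} Let $\Delta_2:=\partial_r^2+\partial_z^2$. We claim that
\begin{equation}\label{ell}
|\Delta_2P|\le M\,|\nabla P|\quad\text{in }\ \overline{\Omega(h)}\cap\{r>0\}\ ,
\end{equation}
with a locally bounded function $M$.

Write $P=G-r^2\Psi(a,b)$. The function $\Psi$ is smooth and positive on $\{b>0\}$, and it is homogeneous of degree two. Hence its gradient $(\Psi_a,\Psi_b)$ does not vanish. By \eqref{ab}, all first derivatives of $a$ and $b$ are affine functions of $p:=(\partial_rb,\partial_zb)$. Together with \eqref{G}, this gives
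\begin{equation}\label{grad}
\nabla P=-r^2\begin{pmatrix}\Psi_b&\Psi_a\\-\Psi_a&\Psi_b\end{pmatrix}\big(p-p_0(r,a,b)\big)\ ,
\end{equation}
where the matrix is invertible and $p_0$ is smooth on $\{r>0,\,b>0\}$. Furthermore,
$$
\Delta_2a=-\frac{\partial_ra}r+\frac a{r^2}\ ,\qquad \Delta_2b=-\frac{\partial_rb}r\ ,\qquad \Delta_2G=a^2+b^2\ .
$$
Therefore $\Delta_2P=\Pi(r,a,b,p)$, where $\Pi$ is a polynomial in $p$ whose coefficients are smooth on $\{r>0,\,b>0\}$.

The functions $p_0$ and $\Pi$ are universal, since only \eqref{ab} and the two differential equations in \eqref{G} were used. We may thus evaluate them on the potential of a charged paraboloid,
$$
\tilde\psi=-A\log(\varrho-z)\ ,\qquad \varrho=\sqrt{r^2+z^2}\ ,\quad A>0\ .
$$
For this potential,
$$
b=\frac A\varrho\ ,\qquad \tan\vt=\frac r{\varrho-z}\ ,\qquad \cos^2\vt=\frac{\varrho-z}{2\varrho}\ ,\qquad r|\nabla\tilde\psi|=2A\sin\vt\ .
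$$
Differentiation shows that $\tilde G:=-4A^2\log\cos\vt$ solves \eqref{G}. The corresponding $P$ vanishes identically, so that $p=p_0$ and $\Pi=0$ at every point. By varying $A$ and the point, every triple $(r,a,b)$ of positive numbers is attained. Hence $\Pi(r,a,b,p_0(r,a,b))=0$ for all such triples, and by continuity also for $a=0$. It follows that $|\Pi|\le M|p-p_0|$ with $M$ locally bounded, and \eqref{grad} yields \eqref{ell}.

\smallskip
\emph{Step 4: The upper boundary.} Let $\tau:=\log|\nabla\psi|$, $\bt:=(\cos\vt,\sin\vt)$, and $\bn:=(-\sin\vt,\cos\vt)$. On the graph of $h$, these vectors are the unit tangent and the outer unit normal. Equations \eqref{ab} and \eqref{G} become
$$
\partial_\bn\vt=-\partial_\bt\tau\ ,\quad\ \partial_\bn\tau=\partial_\bt\vt+\frac{\sin\vt}r\ ,\quad\ \partial_\bt G=re^{2\tau}\cos\vt\ ,\quad\ \partial_\bn G=re^{2\tau}\sin\vt\ .
$$
Since $P=G-r^2e^{2\tau}\gamma(\vt)$, we find
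\begin{align*}
\partial_\bt P&=re^{2\tau}\big[(1-2\gamma)\cos\vt-r\,(2\gamma\,\partial_\bt\tau+\gamma'\,\partial_\bt\vt)\big]\ ,\\
\partial_\bn P&=re^{2\tau}\big[\sin\vt-r\,(2\gamma\,\partial_\bt\vt-\gamma'\,\partial_\bt\tau)\big]\ .
\end{align*}
By \eqref{gam}, we have $1-2\gamma=\gamma'\sin\vt\cos\vt-2\gamma\sin^2\vt$. Using \eqref{gam} once more,
$$
\gamma'(1-2\gamma)\cos\vt+2\gamma\sin\vt=(4\gamma^2+\gamma'^2)\sin\vt\cos^2\vt\ .
$$
On the graph of $h$ we have $\tan\vt=m$ and $\partial_\bt\vt=m'\cos^3\vt$. Eliminating $\partial_\bt\tau$ and recalling \eqref{conc}, we obtain there
\begin{equation}\label{hopf}
\gamma'\,\partial_\bt P+2\gamma\,\partial_\bn P=re^{2\tau}\,(4\gamma^2+\gamma'^2)\,(m-rm')\cos^3\vt\ \ge0\ .
\end{equation}

Suppose now that $\inf P<0$. By Step~2, the infimum is attained at a point with $r>0$ and $z>0$, and $P$ is not constant. By \eqref{ell}, $P$ solves an equation $\Delta_2P+B\cdot\nabla P=0$ with $B$ locally bounded. The strong maximum principle places the minimum point on the graph of $h$. There $\partial_\bt P=0$, and $\partial_\bn P<0$ by Hopf's lemma. This contradicts \eqref{hopf}.
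\end{proof}

\begin{cor}\label{C1}
Let $h$ be admissible, $0<r<1$, and $0<z<h(r)$. Then
\begin{align}
&0\le Q(r)\le\frac1{\gamma(\arctan m(r))}\le1+\frac1{1+m(r)^2}\ ,\label{Q}\\
&|\nabla\psi(r,z)|^2\le\frac{2F(r)}{r^2}\ ,\label{field}\\
&F(r)\le e^{2h(r)/r}\int_0^r\xi\,b(\xi,0)^2\,\rd\xi\ .\label{force}
\end{align}
\end{cor}

\begin{proof}
If $\sigma(r)=0$, then \eqref{Q} is obvious. Otherwise we let $z\to h(r)$ in \eqref{P} and use \eqref{gam}. Next, \eqref{P} and \eqref{gam} give $r^2|\nabla\psi|^2\le2G$. Hence $0\le\partial_zG=2rab\le2G/r$. Integration in $z$ yields $G(r,z)\le F(r)\le e^{2h(r)/r}G(r,0)$, and thus \eqref{field} and \eqref{force}.
\end{proof}

\section{A Priori Estimates}\label{s5}

Let $\Theta(m):=m/\sqrt{1+\mu m^2}$. For admissible $h$, equation \eqref{h} integrates to the balance of vertical forces
\begin{equation}\label{bal}
r\,\Theta(m(r))=\lambda F(r)\ ,\qquad 0<r<1\ .
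\end{equation}
Throughout this section, $(\lambda,h)$ is an \emph{admissible steady state}. By this we mean that $\lambda>0$, $h$ is admissible, $h(1)=\ve$, and \eqref{bal} holds. Then $m>0$ and $m\in C^1$ on $(0,1)$. Logarithmic differentiation of \eqref{bal} gives
\begin{equation}\label{ode}
rm'=m\,(1+\mu m^2)\,(Q-1)\ .
\end{equation}

\begin{lem}\label{L1}
For $0<r<1$,
\begin{align}
&m<2\ ,\qquad |rm'|\le5m\ ,\qquad \frac m{\sqrt5}\le\frac{\lambda F}r\le m\ ,\label{slope}\\
&h(r)^3\ge h(0)^3+\tfrac34\,\lambda r^2\ ,\label{low}\\
&F(r)\le Ce^{2h(r)/r}\int_0^r\frac{\xi\,\rd\xi}{h(\xi)^2}\ .\label{up}
\end{align}
If $h(0)<1$, then also
\begin{equation}\label{third}
m(r)\le C\,(\lambda/r)^{1/3}\ .
\end{equation}
In all cases, $\lambda\le\frac43\ve^3$ and $h(0)\ge c_0\min\{1,\ve^3\}$, where $c_0\in(0,1)$.
\end{lem}

\begin{proof}
We have $1/\gamma(\arctan2)=8/(5\log5)<1$. By \eqref{Q} and \eqref{ode}, $m'<0$ at every point where $m=2$. Since $m(0)=0$, there is no such point. The rest of \eqref{slope} follows from \eqref{bal}, \eqref{ode}, and $|Q-1|\le1$.

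By \eqref{field}, $1=\int_0^{h(r)}b\,\rd z\le h(r)\sqrt{2F(r)}/r$. Together with \eqref{slope}, this gives
\begin{equation}\label{hh}
\lambda r\le2h^2m\ .
\end{equation}
Integrating \eqref{hh} yields \eqref{low}, and in particular $\lambda\le\frac43\ve^3$.

Since $h$ has Lipschitz constant at most $2$, the upper half of the ball of radius $h(x)/3$ around $(x,0)$ lies in $\Omega(h)$. Odd reflection and the interior gradient estimate give $b(\xi,0)\le C/h(\xi)$. Now \eqref{up} follows from \eqref{force}.

Assume that $h(0)<1$. If $r\ge h(0)$, then $h(r)\le3r$. So \eqref{up} and \eqref{low} give $F(r)\le C(r/\lambda)^{2/3}$, which is \eqref{third} in view of \eqref{slope}. If $r<h(0)$, then $F(r)\le F(h(0))\le C$ by \eqref{up}. Hence $m^3\le4m\le C\lambda/r$, which is again \eqref{third}.

Finally, \eqref{hh} at $r=h(0)$ shows that $\lambda\le36h(0)$. Integrating \eqref{third}, we conclude that
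$$
\ve\le h(0)+C\lambda^{1/3}\le Ch(0)^{1/3}\ .
$$
This proves the lower bound on $h(0)$, which is trivial if $h(0)\ge1$.
\end{proof}

We next look at the center of the membrane. We put
$$
R_0:=\tfrac12\min\{1,h(0)\}\ ,\qquad \phi(s):=1-\psi\big(5s,h(0)-5s\big)\ .
$$

\begin{lem}\label{L2}
If $0<5s\le r\le R_0$, then
\begin{equation}\label{rel}
c\sqrt{F(s)}\le\phi(s)\le\big(h(r)-h(0)+5s\big)\frac{\sqrt{2F(r)}}r\ .
\end{equation}
\end{lem}

\begin{proof}
By Proposition~\ref{P1}, $1-\psi$ is non-decreasing in $r$ and decreasing in $z$. Hence $\phi(s)\le1-\psi(r,h(0)-5s)$, and the upper bound follows by integrating \eqref{field} in $z$.

For the lower bound, let $B_t$ be the ball of radius $t$ in $\R^3$ around $(0,h(0))$. The same monotonicity gives $1-\psi\le\phi(s)$ in $\Omega(h)\cap B_{5s}$. The part of the membrane with $|x|\le s$ lies in $B_{3s}$. Choose a cut-off function $\chi\ge0$ which equals one on $B_{3s}$, is supported in $B_{4s}$, and satisfies $|\nabla\chi|\le C/s$.

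The vector field $2\,\partial_z\psi\,\nabla\psi-|\nabla\psi|^2e_z$ is divergence free, and its flux through the membrane is $\sigma^2\,\rd x$. Testing with $\chi$ and applying Caccioppoli's inequality to $1-\psi$, which vanishes on the membrane, we obtain
$$
2\pi F(s)\le\frac Cs\int_{\Omega(h)\cap B_{4s}}|\nabla\psi|^2\le\frac C{s^3}\int_{\Omega(h)\cap B_{5s}}(1-\psi)^2\le C\phi(s)^2\ .\qedhere
$$
\end{proof}

The last estimate says that a small slope on a single circle forces regularity inside that circle.

\begin{lem}\label{L3}
There is $\delta>0$ with the following property. If $m(R)\le\delta$ for some $R\in(0,R_0]$, then $m(r)\le C(r/R)^{1/2}$ for $0<r\le R$.
\end{lem}

\begin{proof}
Let $0<r\le R_0$. Since $F$ is non-decreasing, \eqref{slope} gives
\begin{equation}\label{mon}
m(\xi)\le\sqrt5\,m(r)\,r/\xi\ ,\qquad 0<\xi\le r\ .
\end{equation}
As also $m\le2$, we have $m(\xi)\le(2\sqrt5\,m(r)\,r/\xi)^{1/2}$. Therefore $h(r)-h(0)\le5r\sqrt{m(r)}$. For $0<q\le1/5$, we apply \eqref{rel} with $s=qr$ and use \eqref{slope} to find
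$$
m(qr)\le\frac{C_1}q\,\big(\sqrt{m(r)}+q\big)^2\,m(r)\ .
$$
Fix $q\le1/5$ with $4C_1q^{1/2}\le1$ and put $\delta:=q^2$. Then $m(r)\le\delta$ implies $m(qr)\le q^{1/2}m(r)$. By induction, $m(q^jR)\le q^{j/2}\delta$ for all $j\ge0$. The intermediate radii are covered by \eqref{mon}.
\end{proof}

\section{Steady-State Solutions: Proof of Theorems~\ref{T1} and~\ref{T2}}\label{s6}

Fix $\ve>0$ and put $\eta:=\frac12c_0\min\{1,\ve^3\}$, so that $\eta<\ve$. With each $m\in\K$ we associate the admissible function
$$
h_m(r):=\max\Big\{\ve-\int_0^1m(\xi)\,\rd\xi\ ,\ \eta\Big\}+\int_0^{\min\{r,1\}}m(\xi)\,\rd\xi\ .
$$
Note that $\eta\le h_m(0)\le\ve\le h_m(1)$. Let $\sigma_m$, $F_m$, and $Q_m$ be the corresponding functions from \eqref{F}.

We now freeze both $Q$ and the coefficient $1+\mu m^2$ in \eqref{ode} and solve the resulting linear equation. That is, we set
$$
w_m:=(1+\mu m^2)(Q_m-1)-1\ ,\qquad \T(m)(r):=r\,\exp\left(\int_0^rw_m(\xi)\,\frac{\rd\xi}\xi\right)\ .
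$$

\begin{lem}\label{L4}
The map $\T:\K\to\K$ is well defined and completely continuous. Moreover, $\T(m)(r)/r\to1$ as $r\to0$, and $|\T(m)'|\le1+\|m\|_\infty^2$.
\end{lem}

\begin{proof}
Since $\mu\le1$, the estimate \eqref{Q} gives
\begin{equation}\label{w}
-2-\|m\|_\infty^2\le w_m\le0\ .
\end{equation}
Let $m$ range over a bounded subset of $\K$. By (E1), $\sigma_m$ is bounded in $C^{1/2}([0,1/2])$, and $\sigma_m(0)\ge1/\ve$ by \eqref{s0}. Hence $Q_m=2+O(r^{1/2})$ and $w_m=O(r^{1/2})$ as $r\to0$, uniformly in $m$. Thus $\T(m)$ is well defined and $\T(m)/r\to1$.

By \eqref{w}, $\T(m)/r$ is non-increasing, and $\T(m)'=(1+w_m)\T(m)/r$ obeys the stated bound. So $\T$ maps bounded subsets of $\K$ to relatively compact subsets of $\K$.

If $m_n\to m$ in $\K$, then $w_{m_n}\to w_m$ pointwise on $(0,1)$ by (E2). Dominated convergence gives $\T(m_n)\to\T(m)$ uniformly. The uniform Lipschitz bound upgrades this to convergence in $C^{1/2}([0,1])$.
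\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
We use the Leray--Schauder continuation theorem in cones, see \cite[Section~17]{Amann}. It states that, for a completely continuous self-map $\T$ of a closed convex cone $\K$ in a Banach space, the set
$$
\{(k,m)\in[0,\infty)\times\K\,;\ m=k\,\T(m)\}
$$
has an unbounded connected subset $\mathcal S$ containing $(0,0)$.

Let $(k,m)\in\mathcal S$ with $k>0$. Then $m>0$ on $(0,1]$, $m(r)/r\to k$ as $r\to0$, and \eqref{ode} holds with $Q=Q_m$. Equation \eqref{ode} says that $\Theta(m)$ and $F_m/r$ have the same logarithmic derivative. Comparing them as $r\to0$, we obtain \eqref{bal} with
\begin{equation}\label{lam}
\lambda=\frac{2k}{\sigma_m(0)^2}\ .
\end{equation}
Thus $(\lambda,h_m)$ is an admissible steady state for the aspect ratio $h_m(1)\ge\ve$. Lemma~\ref{L1} gives $h_m(0)\ge2\eta$. Consequently the truncation in the definition of $h_m$ is inactive, and $h_m(1)=\ve$.

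By Lemma~\ref{L4}, $h_m\in C^{1,1}(\overline D)$. Applying Schauder estimates alternately to \eqref{psi} and \eqref{h} gives $h_m\in C^\infty(D)$. So $(\lambda,h_m)$ is a regular steady state with $h_m''(0)=k$.

Let $\mathcal C$ be the image of $\mathcal S$ under the continuous map $(k,m)\mapsto(\lambda,h_m)$ given by \eqref{lam}. It is connected and contains $(0,\ve)$. Part~(ii) follows from Lemma~\ref{L1}. On $\mathcal S$ we have $m\le2$, so Lemma~\ref{L4} gives $\|m\|_{C^{1/2}}\le Ck$. Since $\mathcal S$ is unbounded and connected, $k$ takes every value in $[0,\infty)$. This proves~(i).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
Let $(\lambda_n,h_n)\in\mathcal C$ converge to $(\lambda_*,h_*)$, with $k_n:=h_n''(0)\to\infty$. We mark the associated quantities with the subscripts $n$ and $*$. The lower bound on $h_*$ is inherited from Theorem~\ref{T1}. By \eqref{slope}, $m_n\to m_*$ locally uniformly in $(0,1]$, with $0\le m_*\le2$ and $|m_*'|\le10/r$. Put $R_*:=\frac12\min\{1,h_*(0)\}$.

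\smallskip
\emph{Step 1: The slope does not degenerate.} Fix $R\in(0,R_*)$. Suppose that $m_n(R)\le\delta$ for infinitely many $n$. For large such $n$, Lemma~\ref{L3} and \eqref{slope} give $|m_n'(r)|\le C(rR)^{-1/2}$ on $(0,R]$. Hence $h_n$ is bounded in $C^{1,1/2}$ on $\{|x|<R\}$, and $\sigma_n(0)$ is bounded by (E1). Then $k_n=\lambda_n\sigma_n(0)^2/2$ is bounded along this subsequence, a contradiction. Therefore
\begin{equation}\label{del}
m_*\ge\delta\quad\text{on }\ (0,R_*]\ .
\end{equation}
Moreover, $F_n(R)$ is bounded by \eqref{up}, while $\lambda_nF_n(R)\ge\delta R/\sqrt5$ for large $n$ by \eqref{slope}. Thus $\lambda_*>0$.

\smallskip
\emph{Step 2: The equation.} By (E2), $\sigma_n\to\sigma_*$ locally uniformly in $(0,1)$. Hence $(r\Theta(m_*))'=\lambda_*r\sigma_*^2$ on $(0,1)$, and $h_*$ is smooth there by Schauder estimates. Since $r\Theta(m_*)\to0$ as $r\to0$, we obtain
$$
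r\,\Theta(m_*(r))=\lambda_*\int_0^r\xi\,\sigma_*(\xi)^2\,\rd\xi=\lambda_*F_*(r)\ .
$$
So no point force acts at the tip, and \eqref{h} holds in the sense of distributions in $D$. This proves~(i). It also shows that $F_n\to F_*$, so that \eqref{slope}, \eqref{Q}, and \eqref{rel} pass to the limit.

\smallskip
\emph{Step 3: The field at the tip.} By \eqref{del}, we have $\delta r/\sqrt5\le\lambda_*F_*(r)\le2r$ on $(0,R_*]$. Since $Q_*\le2$, this gives $\lambda_*r\sigma_*(r)^2\le4$.

Let $0<s\le R_*/10$. Taking $r=5s$ in \eqref{rel}, we see that $\phi_*(s)$ is comparable to $(s/\lambda_*)^{1/2}$. The positive harmonic function $1-\psi_*$ satisfies Harnack's inequality along chains of balls below the Lipschitz graph of $h_*$. In particular,
\begin{equation}\label{axis}
c\,(s/\lambda_*)^{1/2}\le1-\psi_*\big(0,h_*(0)-s\big)\le C\,(s/\lambda_*)^{1/2}\ .
\end{equation}
Since $|m_*'|\le10/r$, each point of the membrane with $|x|=s$ is touched by a ball of radius $cs$ contained in $\Omega(h_*)$. On the concentric ball of half that radius, Harnack's inequality gives $1-\psi_*\ge c(s/\lambda_*)^{1/2}$. The barrier from Hopf's lemma then yields $\sigma_*(s)\ge c(\lambda_*s)^{-1/2}$. This proves~(ii).

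\smallskip
\emph{Step 4: The opening.} We move the tip to the origin and use the functions $\Phi_p$ of Section~\ref{s23}.

Suppose that the upper limit in (iii) is less than $m_T$, and choose $p$ strictly between these two numbers. For a small ball $B$ around the tip, $\Omega(h_*)\cap B\subset\Gamma_p$, and $\Phi_p$ has a positive minimum on $\overline{\Omega(h_*)}\cap\partial B$. By the maximum principle, $1-\psi_*$ is bounded above by a multiple of $\Phi_p$ in $\Omega(h_*)\cap B$. As $\nu(p)>1/2$, this contradicts the lower bound in \eqref{axis}.

Suppose that the lower limit in (iii) exceeds $m_T$, and again choose $p$ strictly in between. For a small ball $B$ we have $\Gamma_p\cap B\subset\Omega(h_*)$, and $\overline{\Gamma_p}\cap\partial B$ is a compact subset of $\Omega(h_*)$. Hence $1-\psi_*$ is bounded below by a positive multiple of $\Phi_p$ in $\Gamma_p\cap B$. As $\nu(p)<1/2$, this contradicts the upper bound in \eqref{axis}.
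\end{proof}

\section{Small Aspect Ratio: Proof of Theorem~\ref{T3}}\label{s7}

The estimates of Section~\ref{s5} are uniform in $\ve$. They allow us to justify \eqref{red} along the whole branch, including its singular end.

\begin{prop}\label{P2}
Let $\ve_n\to0$ and let $(\lambda_n,h_n)$ be admissible steady states for the aspect ratios $\ve_n$. Put $\Lambda_n:=\lambda_n/\ve_n^3$ and $U_n:=h_n/\ve_n$. If $U_n(0)\to s\in[0,1)$, then $\Lambda_n\to\Lambda^s$ and $U_n\to U^s$ uniformly on $[0,1]$.
\end{prop}

\begin{proof}
For large $n$, Lemma~\ref{L1} gives $\Lambda_n\le4/3$ and
\begin{equation}\label{Un}
U_n^3\ge\tfrac34\Lambda_nr^2\ ,\qquad 0\le U_n'\le C(\Lambda_n/r)^{1/3}\ ,\qquad |U_n''|\le5U_n'/r\ .
\end{equation}
Along a subsequence, $\Lambda_n\to\Lambda$ and $U_n\to U$ in $C([0,1])\cap C^1_{\rm loc}((0,1])$. Since $1-s\le C\Lambda^{1/3}$, we have $\Lambda>0$, and thus $U>0$ on $(0,1]$.

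Let $x_n\to x$ with $0<|x|<1$. Magnify $\Omega(h_n)$ by the factor $1/\ve_n$ around $(x_n,0)$. The upper boundary becomes the graph of $y\mapsto U_n(x_n+\ve_ny)$. By \eqref{Un}, these functions converge to the constant $U(x)$ and are locally bounded in $C^{1,1}$. By (E2), the magnified potentials converge to $z/U(x)$, together with their gradient traces. Therefore $\ve_n\sigma_n\to1/U$ locally uniformly in $(0,1)$. We may now pass to the limit in
$$
\left(\frac{rU_n'}{\sqrt{1+\mu\ve_n^2U_n'^2}}\right)'=\Lambda_n\,r\,(\ve_n\sigma_n)^2
$$
and conclude that $(\Lambda,U)$ solves \eqref{red} with $U(0)=s$. If $s>0$, then $(\Lambda,U)=(\Lambda^s,U^s)$ by the uniqueness recalled in Section~\ref{s22}.

If $s=0$, we set $y(t):=e^{-2t/3}U(e^t)$ for $t\le0$. By \eqref{Un}, the functions $y$, $1/y$, and $y'$ are bounded. Moreover,
$$
y''+\tfrac43y'+\tfrac49y=\Lambda y^{-2}\ .
$$
The energy $E:=\frac12y'^2+\frac29y^2+\Lambda/y$ is bounded and satisfies $E'=-\frac43y'^2$. By LaSalle's principle, $(y,y')$ converges as $t\to-\infty$ to the only equilibrium, which is the strict global minimum of the energy. As $E$ is non-increasing, $y$ is constant. Now $y(0)=1$ gives $U=r^{2/3}$ and $\Lambda=4/9$.

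In both cases the limit does not depend on the subsequence.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T3}}]
(i) The lower bound is part of Theorem~\ref{T2}. Since $\ve\le1$, the estimate \eqref{third} holds at all non-flat states in $\mathcal C$ and passes to terminal states. Evaluating it at $R_*=h_*(0)/2$ and using \eqref{del}, we obtain $\delta^3h_*(0)\le C\lambda_*\le C\ve^3$.

\smallskip
(ii) Each terminal state is within distance $\ve^4$ of an admissible steady state in $\R\times C(\overline D)$. By~(i), Proposition~\ref{P2} applies to these states with $s=0$.

\smallskip
(iii) By Section~\ref{s22}, there are $1>s_0>s_1>\dots>s_N>0$ such that the numbers $\Lambda^{s_j}-4/9$ are nonzero and have alternating signs $\iota_j\in\{-1,1\}$. Consider the continuous functions
$$
S:=h(0)/\ve\ ,\qquad W:=\lambda/\ve^3-4/9
$$
on $\mathcal C$. For $\ve$ small enough, Proposition~\ref{P2} shows that $\iota_jW>0$ at every point of $\mathcal C$ with $S=s_j$, for $0\le j\le N$. Moreover, $S=1$ at the flat state, and by~(i) there are points of $\mathcal C$ with $S<s_N$ when $\ve$ is small.

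Fix $0\le j<N$ and suppose that $W$ has no zero in $\{s_{j+1}<S<s_j\}$. Then the sets
$$
\{S>s_j\}\cup\{S>s_{j+1}\,,\ \iota_jW>0\}\qquad\text{and}\qquad\{S<s_{j+1}\}\cup\{S<s_j\,,\ \iota_jW<0\}
$$
are open in $\mathcal C$, non-empty, and disjoint, and they cover $\mathcal C$. This contradicts the connectedness of $\mathcal C$. Hence each of the $N$ disjoint sets $\{s_{j+1}<S<s_j\}$ contains a steady state with $\lambda=4\ve^3/9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amann}
H.~Amann. \textit{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces.} SIAM Rev. \textbf{18} (1976), 620--709.

\bibitem{AFT82}
C.J.~Amick, L.E.~Fraenkel, and J.F.~Toland. \textit{On the Stokes conjecture for the wave of extreme form.} Acta Math. \textbf{148} (1982), 193--214.

\bibitem{BS90}
O.A.~Basaran and L.E.~Scriven. \textit{Axisymmetric shapes and stability of pendant and sessile drops in an electric field.} J. Colloid Interface Sci. \textbf{140} (1990), 10--30.

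\bibitem{BL13}
N.D.~Brubaker and A.E.~Lindsay. \textit{The onset of multi-valued solutions of a prescribed mean curvature equation with singular non-linearity.} European J. Appl. Math. \textbf{24} (2013), 631--656.

\bibitem{BP11}
N.D.~Brubaker and J.A.~Pelesko. \textit{Non-linear effects on canonical MEMS models.} European J. Appl. Math. \textbf{22} (2011), 455--470.

\bibitem{ELW14}
J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker. \textit{A parabolic free boundary problem modeling electrostatic MEMS.} Arch. Ration. Mech. Anal. \textbf{211} (2014), 389--417.

\bibitem{ELW15}
J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker. \textit{Dynamics of a free boundary problem with curvature modeling electrostatic MEMS.} Trans. Amer. Math. Soc. \textbf{367} (2015), 5693--5719.

\bibitem{EGG}
P.~Esposito, N.~Ghoussoub, and Y.~Guo. \textit{Mathematical Analysis of Partial Differential Equations Modeling Electrostatic MEMS.} Courant Lecture Notes in Mathematics \textbf{20}, New York, 2010.

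\bibitem{GT}
D.~Gilbarg and N.S.~Trudinger. \textit{Elliptic Partial Differential Equations of Second Order.} Springer, Berlin, 2001.

\bibitem{GR17}
M.~Goldman and B.~Ruffini. \textit{Equilibrium shapes of charged droplets and related problems: (mostly) a review.} arXiv:1709.04660.

\bibitem{KJ26}
H.~Kim and S.~Jung. \textit{Deformation and instability of sessile soap bubbles in an electric field.} arXiv:2604.14864.

\bibitem{LW13}
Ph.~Lauren\c{c}ot and Ch.~Walker. \textit{A stationary free boundary problem modeling electrostatic MEMS.} Arch. Ration. Mech. Anal. \textbf{207} (2013), 139--158.

\bibitem{LWII}
Ph.~Lauren\c{c}ot and Ch.~Walker. \textit{A free boundary problem modeling electrostatic MEMS: II. Nonlinear bending effects.} Math. Models Methods Appl. Sci. \textbf{24} (2014), 2549--2568.

\bibitem{LW3d}
Ph.~Lauren\c{c}ot and Ch.~Walker. \textit{On a three-dimensional free boundary problem modeling electrostatic MEMS.} arXiv:1506.00397.

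\bibitem{LWsurvey}
Ph.~Lauren\c{c}ot and Ch.~Walker. \textit{Some singular equations modeling MEMS.} Bull. Amer. Math. Soc. \textbf{54} (2017), 437--479.

\bibitem{LiW11}
A.E.~Lindsay and M.J.~Ward. \textit{Asymptotics of some nonlinear eigenvalue problems modelling a MEMS capacitor. Part II: multiple solutions and singular asymptotics.} European J. Appl. Math. \textbf{22} (2011), 83--123.

\bibitem{Nik}
K.~Nik. \textit{On a free boundary model for three-dimensional MEMS with a hinged top plate I: stationary case.} arXiv:2103.06772.

\bibitem{P02}
J.A.~Pelesko. \textit{Mathematical modeling of electrostatic MEMS with tailored dielectric properties.} SIAM J. Appl. Math. \textbf{62} (2002), 888--908.

\bibitem{PD05}
J.A.~Pelesko and T.A.~Driscoll. \textit{The effect of the small-aspect-ratio approximation on canonical electrostatic MEMS models.} J. Engrg. Math. \textbf{53} (2005), 239--252.

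\bibitem{Schmitz}
L.S.~Schmitz. \textit{Stationary soap film bridge formed by a small electrostatic force.} arXiv:2409.18608.

\bibitem{GVW16}
M.~Smit Vega Garcia, E.~V\u{a}rv\u{a}ruc\u{a}, and G.S.~Weiss. \textit{Singularities in axisymmetric free boundaries for ElectroHydroDynamic equations.} Arch. Ration. Mech. Anal. \textbf{222} (2016), 573--601.

\bibitem{Sperb}
R.P.~Sperb. \textit{Maximum Principles and Their Applications.} Academic Press, New York, 1981.

\bibitem{Taylor}
G.I.~Taylor. \textit{Disintegration of water drops in an electric field.} Proc. Roy. Soc. London Ser. A \textbf{280} (1964), 383--397.

\bibitem{To78}
J.F.~Toland. \textit{On the existence of a wave of greatest height and Stokes's conjecture.} Proc. Roy. Soc. London Ser. A \textbf{363} (1978), 469--485.

\bibitem{WY10}
J.~Wei and D.~Ye. \textit{On MEMS equation with fringing field.} Proc. Amer. Math. Soc. \textbf{138} (2010), 1693--1699.

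\bibitem{Weyl}
H.~Weyl. \textit{Zur Gravitationstheorie.} Ann. Phys. \textbf{54} (1917), 117--145.

\bibitem{WB92}
F.K.~Wohlhuter and O.A.~Basaran. \textit{Shapes and stability of pendant and sessile dielectric drops in an electric field.} J. Fluid Mech. \textbf{235} (1992), 481--510.

\end{thebibliography}
\end{document}
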